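# The exact price of universality in lossless compression at pragmatic rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Theocharous, Gavalakis and Kontoyiannis showed that a universal one-to-one code for memoryless sources on $m$ symbols need pay at most $\frac{m-2}{2}\log n+O(1)$ extra bits when the excess-length probability is exponentially small. They conjectured that this is optimal, and that the price for prefix codes is $\frac m2\log n$. We prove both conjectures. We also give codes attaining these prices with an explicit constant, valid for every blocklength, source and error probability. Finally, we determine the minimax price over the whole simplex, including its constant term, for fixed, subexponentially small and exponentially small error probabilities. The constant is given by weighted Fisher areas of the level sets of entropy.

## 1. Introduction

Let $A=\{1,\dots,m\}$ with $m\ge2$, and put $\kappa=(m-2)/2$. Let $\Delta$ be the set of distributions on $A$, let $U$ be the uniform distribution, and let $\Delta^\circ$ be the set of non-uniform distributions of full support. The type of $x\in A^n$ is $\hat P_x$. Entropy $H$ and relative entropy $D$ are in nats, lengths are in bits, and $\log=\log_2$.

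A *code* is an injective map $f:A^n\to\{0,1\}^*$, with length function $\ell_f$. For $\epsilon\in[0,1)$ define
$$L_f(P,\epsilon)=\min\{k:P^n(\ell_f>k)\le\epsilon\},\qquad L_n^*(P,\epsilon)=\min_fL_f(P,\epsilon).$$
Thus $L_n^*$ is the quantity $nR_n^*$ of [1]. There are $2^{k+1}-1$ words of length at most $k$, so
$$L_n^*=\lfloor\log M_n^*\rfloor,\qquad M_n^*(P,\epsilon):=\min\{|B|:P^n(B)\ge1-\epsilon\}.$$

### Previous results

Suppose $P$ has full support and $0<\delta<D(U\|P)$. Let $P_\alpha\propto P^\alpha$, and choose $\alpha\in(0,1)$ with $D(P_\alpha\|P)=\delta$. Theorems 3.1 and 3.2 of [1] give
$$L_n^*(P,e^{-n\delta})=\mathcal R_n(P)+O(1),\qquad \mathcal R_n(P):=nH(P_\alpha)\log e-\frac{\log n}{2(1-\alpha)}.\tag{1}$$
Theorem 5.1 of [1] shows that ordering strings by empirical entropy achieves $\mathcal R_n(P)+\kappa\log n+O(1)$ for large $n$, with a constant depending on $P$ and $\delta$. That paper ends with two conjectures:

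1. This rate is optimal for one-to-one codes.
2. For prefix codes, achievability and converse both hold with $m/2$ in place of $\kappa$.

For fixed $\epsilon$, Kosut and Sankar [2] identified the coefficients $\kappa$ and $m/2$. They also showed that for $m=2$ one extra bit always suffices. Iri and Kosut [3] extended the one-to-one result to compact exponential families, leaving the $O(1)$ term undetermined. Beirami and Fekri [4] treated expected length.

### New results

**Theorem 1 (uniform achievability).** For every $n\ge1$ there are a code $f$ and a prefix code $f'$ such that, for all $P\in\Delta$ and all $\epsilon\in[0,1)$,
$$L_f(P,\epsilon)\le L_n^*(P,\epsilon)+\tfrac{m-2}2\log n+m\log(4m),$$
$$L_{f'}(P,\epsilon)\le L_n^*(P,\epsilon)+\tfrac m2\log n+(m+1)\log(4m).$$

**Theorem 2 (converse for most sources).** Let $\delta>0$, and let $K$ be a compact set of full-support distributions with $D(U\|P)>\delta$. There are $C,n_0$ such that for all $n\ge n_0$, all real $a$ and every prefix code $f$,
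$$\operatorname{Leb}\{P\in K:\ L_f(P,e^{-n\delta})\le\mathcal R_n(P)+\tfrac m2\log n-a\}\le C2^{-a}.$$
The same holds for all codes with $\frac{m-2}2$ in place of $\frac m2$.

By Fatou's lemma, no sequence of codes can improve on these rates by an amount tending to infinity on a set of sources of positive measure. Together with (1), Theorems 1 and 2 therefore prove both conjectures. An exceptional set is unavoidable, because a flag bit lets a code favour any one source.

Our main result identifies the constant term. For $\mathcal E\subset[0,1)$ define the minimax price
$$r_n(\mathcal E)=\min_f\ \sup_{P\in\Delta,\ \epsilon\in\mathcal E}\,[L_f(P,\epsilon)-L_n^*(P,\epsilon)].$$
Define $r_n^{\rm p}(\mathcal E)$ in the same way, with $f$ restricted to prefix codes.

For $Q\in\Delta^\circ$ and $\rho>-1$, let $Q^{[\rho]}\propto Q^{1+\rho}$ and
$$\Lambda_Q(\rho)=D(Q\|Q^{[\rho]})=\ln\mathbb E_Q\,e^{\rho(\ln Q(X)+H(Q))}.$$
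This function is strictly convex, has its minimum $0$ at $\rho=0$, and tends to infinity with $\rho$. For $0\le\delta<\infty$ let $\rho_\delta(Q)\ge0$ solve $\Lambda_Q(\rho)=\delta$. Define
$$w_\delta(Q)=(1+\rho_\delta(Q))^{-\kappa/\rho_\delta(Q)}\quad(0<\delta<\infty),\qquad w_0=e^{-\kappa},\qquad w_\infty=1.$$
In the notation of (1), $w_\delta(P_\alpha)=\alpha^{\kappa\alpha/(1-\alpha)}$. Always $e^{-\kappa}\le w_\delta\le1$.

Let $\Sigma_h=\{Q\in\Delta^\circ:H(Q)=h\}$. Let $\sigma$ be $(m-2)$-dimensional area in the Fisher metric $\|v\|_Q^2=\sum_jv_j^2/Q(j)$; for $m=2$ it is counting measure. Put
$$W_\delta(h)=\int_{\Sigma_h}w_\delta\,d\sigma .$$
This is positive on $(0,\ln m)$, and we will see that it is bounded.

**Theorem 3 (exact minimax price).** Let $\epsilon_n\in(0,1)$ satisfy $\limsup\epsilon_n<1$ and $-\frac1n\ln\epsilon_n\to\delta\in[0,\infty)$. Let $\mathcal E_n$ be $\{\epsilon_n\}$ or $[\epsilon_n,1)$. Then
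$$r_n(\mathcal E_n)=\Big\lceil\frac{m-2}2\log\frac n{2\pi}+\log\sup_hW_\delta(h)+o(1)\Big\rceil,$$
$$r^{\rm p}_n(\mathcal E_n)=\Big\lceil\frac{m-2}2\log\frac n{2\pi}+\log\frac n{\ln2}+\log\int_0^{\ln m}W_\delta(h)\,dh+o(1)\Big\rceil.$$
Both formulas also hold for $\mathcal E_n=[0,1)$, with $\delta=\infty$.

For example, for every fixed $\epsilon\in(0,1)$ the one-to-one price is
$$\Big\lceil\frac{m-2}{2}\log\frac n{2\pi e}+\log\sup_h\sigma(\Sigma_h)+o(1)\Big\rceil .$$
This supplies the constant term of the minimax price in the setting of [2].

**Sources of ideas.** The code of Theorem 1 orders strings by a version of Tukey's halfspace depth [5]. For $m=2$ it is the interleaving code of [2]. The reflection in Lemma 4 is a discrete analogue of the use of Macbeath regions in cap coverings [6]. Averaging over a level surface and applying Laplace's method comes from [2]. Theorem 2 is in the style of Rissanen [7], and Lemma 6 uses the Fourier method of Stone [8] and Breiman [9]. The factor $(1+\rho)^{1/\rho}$ also appears in the minimax Rényi redundancy [10].

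The proofs of Theorems 1–3 do not use the theorems of [1–4]. Below, $c$ and $C$ denote positive constants that may change from line to line.

## 2. The depth code: proof of Theorem 1

Fix $n$. Call $P$ *generic* if it has full support and gives different probabilities to strings of different types. Generic distributions are dense in $\Delta$.

For generic $P$, let $G_P(x)$ be the rank of $x$ in order of decreasing probability, with lexicographic order inside each type class. Put $B^*(P,M)=\{x:G_P(x)\le M\}$. Strict inequalities survive small perturbations, so every $P\in\Delta$ has an optimal ordering of the form $G_{P'}$ with $P'$ generic. Define the *depth*
$$g(x)=\min_{P\text{ generic}}G_P(x).$$

Write $\mathbf k=n\hat P_x$ for the count vector of $x$, and $T(\mathbf k)$ for the size of its type class. We have
$$(n+1)^{-m-1}e^{nH(\hat P_x)}\le g(x)\le\#\{y:\hat P_x^n(y)\ge\hat P_x^n(x)\}\le e^{nH(\hat P_x)}.\tag{2}$$
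The upper bounds follow by taking an optimal ordering for $\hat P_x$. The lower bound is trivial for constant strings. Otherwise take $i\ne j$ with $k_i,k_j\ge1$. In any generic order, one of the two classes $\mathbf k\pm(\mathbf e_i-\mathbf e_j)$ precedes $x$. Each has size at least $T(\mathbf k)/n$, and $T(\mathbf k)\ge(n+1)^{-m}e^{nH(\hat P_x)}$.

Let $\mathcal A_1$ be the set of strings in which $1$ is a most frequent symbol. For such a string put $q_j=\lfloor3m\sqrt{k_j}\rfloor$ for $j\ge2$. Call $(q_j-q_2)_{j=3}^m$ its *label*.

**Lemma 4.** For each label and each real $M>0$, at most $5M$ strings in $\mathcal A_1$ have that label and satisfy $g\le M$.

*Proof.* Let $E$ be the set of these strings, assumed nonempty. Among the count vectors occurring in $E$ with the largest $q_2$, choose $\mathbf k$ maximizing $T$. Let $x$ be the lexicographically last string of $E$ with counts $\mathbf k$, and let $P$ attain $g(x)$.

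We may assume that $P(1)$ is the largest mass. Indeed, exchanging it with the largest mass preserves the multiset of string probabilities and does not decrease $P^n(x)$.

Put $F=B^*(P,g(x))$, so $|F|\le M$. The set $F$ contains all strings of $E$ with counts $\mathbf k$. It also contains all strings of $E$ with smaller $q_2$: their counts satisfy $a_j<k_j$ for all $j\ge2$, so they are more probable than $x$.

Hence any count vector $\mathbf a=\mathbf k+\mathbf v$ occurring in $E\setminus F$ has the same $q_2,\dots,q_m$ as $\mathbf k$, and $T(\mathbf a)\le T(\mathbf k)$. For $j\ge2$,
$$|v_j|\le\frac1{3m}\Big(2\sqrt{k_j}+\frac1{3m}\Big).$$
Since $v_j$ is an integer, $|v_j|\le\sqrt{k_j}/m$, also when $k_j=0$. It follows that $|v_1|\le\frac{m-1}m\sqrt{k_1}$. So $\mathbf k-\mathbf v$ is a count vector, and $\sum_{k_j>0}v_j^2/k_j\le1$.

For integers $k\ge1$ and $0\le v\le\sqrt k$, the inequality $k-\sqrt k+1\ge3k/4$ gives
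$$\frac{(k+v)!\,(k-v)!}{k!^2}\le\Big(1+\frac v{k-v+1}\Big)^v\le e^{4v^2/(3k)}.$$
Thus $T(\mathbf k+\mathbf v)T(\mathbf k-\mathbf v)\ge e^{-4/3}T(\mathbf k)^2$, and so $T(\mathbf a)\le T(\mathbf k)\le4T(\mathbf k-\mathbf v)$.

Strings with counts $\mathbf k+\mathbf v$ are less probable than $x$. Therefore strings with counts $\mathbf k-\mathbf v$ are more probable than $x$, and lie in $F$. Summing over $\mathbf a$ gives $|E\setminus F|\le4|F|$. ∎

A label is determined by the vector $(q_j-\min_iq_i)_{j\ge2}$, which has a zero coordinate. So there are at most $(m-1)(3m\sqrt n+1)^{m-2}$ labels. Summing over the $m$ choices of most frequent symbol,
$$\#\{x:g(x)\le M\}\le\tfrac12(4m)^mn^\kappa M.\tag{3}$$

List the strings by increasing $g$, and give the $i$th string a word of length $\lfloor\log i\rfloor$. By (3), for every $x$ and every generic $P$,
$$\ell_f(x)\le\lfloor\log G_P(x)\rfloor+\kappa\log n+m\log(4m).$$
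This proves the first claim of Theorem 1, and does so string by string.

Any code can be modified, without increasing any length, to use only words of length at most $n\log m$. Prepending a fixed-length description of the word length then gives a prefix code. The cost is at most
$$\lceil\log(1+n\log m)\rceil\le\log n+\log(2m)\quad\text{bits}.\tag{4}$$
This proves the second claim. ∎

## 3. Proof of Theorem 2

For $Q\in\Delta^\circ$ put $V(Q)=\operatorname{Var}_Q\ln Q(X)>0$, and define
$$S(x)=-\ln Q^n(x)-nH(Q),\qquad Y(x)=nD(\hat P_x\|Q),\qquad u(x)=n(H(\hat P_x)-H(Q)).$$
Direct computation gives, for $P=Q^{[\rho]}$,
$$S=u+Y,\qquad P^n(x)=e^{-n\Lambda_Q(\rho)-\rho S(x)}\,Q^n(x).\tag{5}$$

**Lemma 5.** Uniformly for $Q$ in a compact subset of $\Delta^\circ$, $a\in\mathbb R$ and $y\ge0$,
$$Q^n(a\le S\le a+1,\ Y\ge y)\le Cn^{-1/2}e^{-cy}.$$

*Proof.* Let $Z=\sqrt n(\hat P_x-Q)$. We have $Y\le\|Z\|_Q^2$ and $\sum_iZ_i=0$. So $Y\ge y$ forces $Z_i\ge z:=c\sqrt y$ for some $i$. We may assume $z\le\sqrt n$, since otherwise this event is empty.

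Let $\tilde Q(j)\propto Q(j)e^{z\mathbf 1\{j=i\}/\sqrt n}$ and $I=[a,a+1]$. By Hoeffding's lemma,
$$Q^n(S\in I,\,Z_i\ge z)\le e^{-z^2}\,\mathbb E_Q[e^{zZ_i}]\,\tilde Q^n(S\in I)\le e^{-7z^2/8}\,\tilde Q^n(S\in I).$$
Since $\tilde Q\ge Q/e$, the bounded summands of $S$ have variance at least $V(Q)/e$ under $\tilde Q$. The Berry–Esseen theorem gives $\tilde Q^n(S\in I)\le Cn^{-1/2}$. Sum over $i$. ∎

*Proof of Theorem 2.* By (4) it suffices to treat prefix codes. Parametrize $P\in K$ by $Q=P_\alpha$, so that $P=Q^{[\rho]}$ with $\rho=\rho_\delta(Q)=1/\alpha-1$. These $Q$ form a compact set $K'\subset\Delta^\circ$. The map $Q\mapsto P$ is smooth by the implicit function theorem, so it suffices to bound the measure of the exceptional $Q$.

Put $t_Q=-(\ln n)/(2\rho)$ and
$$E_Q=\{x:\ t_Q-b\le S\le t_Q,\ Y\le y_0\}.$$
By Berry–Esseen we can fix $b$ so that $Q^n(t_Q-b\le S\le t_Q)\ge3n^{-1/2}$ for all $Q\in K'$ and all large $n$. By Lemma 5 we can then fix $y_0$ so that $Q^n(E_Q)\ge2n^{-1/2}$.

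Let $B=\{x:\ell_f(x)\le L_f(P,e^{-n\delta})\}$. On $E_Q$, (5) gives $P^n(x)\ge e^{-n\delta}\sqrt n\,Q^n(x)$. Hence $Q^n(E_Q\setminus B)\le n^{-1/2}$, and $Q^n(E_Q\cap B)\ge n^{-1/2}$. Therefore
$$|E_Q\cap B|\ge n^{-1/2}e^{nH(Q)+t_Q-b}=e^{-b}\,2^{\mathcal R_n(P)}.$$
For exceptional $Q$ this gives
$$\sum_{x\in E_Q}2^{-\ell_f(x)}\ge e^{-b}\,2^a\,n^{-m/2}.\tag{6}$$

Now fix $x$ and consider the set $\{Q\in K':x\in E_Q\}$. By Pinsker's inequality it lies in a ball of radius $Cn^{-1/2}$. On this set, $H(Q)+t_Q/n$ is within $(b+y_0)/n$ of $H(\hat P_x)$.

The gradient of $H(Q)+t_Q/n$ converges uniformly near $K'$ to $\nabla H$, which does not vanish there. So for large $n$ the derivative of this function in some fixed direction is at least $c$ throughout the ball. By Fubini's theorem the set has volume at most $Cn^{-(m-2)/2}n^{-1}=Cn^{-m/2}$.

By Kraft's inequality, the integral over $K'$ of the left side of (6) is at most $Cn^{-m/2}$. The theorem follows. ∎

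## 4. Local estimates

Throughout this section $m\ge3$. All statements about sequences also hold along subsequences.

Each $Q\in\Delta^\circ$ is uniquely of the form $Q(j)\propto e^{b\theta_j}$, with $b>0$ and $\theta$ a Euclidean unit vector with zero sum. Call $\theta$ the *direction* of $Q$. We have $\partial H/\partial b<0$, so $Q\mapsto(\theta,H(Q))$ is a diffeomorphism onto an open set. Write $Q(\theta,h)$ for its inverse. On $\Sigma_h$ the measure $\sigma$ has a density with respect to $d\theta$ that is jointly continuous in $(\theta,h)$.

Call $Q$ *regular* if $Q\in\Delta^\circ$ and the numbers $\ln Q(i)-\ln Q(j)$ do not all lie in one discrete subgroup of $\mathbb R$. In $\Delta^\circ$, regularity fails only when $\theta$ is proportional to a rational vector, hence for only countably many directions.

Let $\Gamma$ be half a $\chi^2_{m-2}$ random variable, so that $\mathbb Ee^{-\rho\Gamma}=(1+\rho)^{-\kappa}$.

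**Lemma 6.** Let $Q_n\to Q$ with $Q$ regular. Define $S,Y$ using $Q_n$, take their expectations under $Q_n^n$, and put $\nu_n=\sqrt{2\pi nV(Q)}$. If $\lambda_n\to\lambda$ and $\mu_n\to\mu$, then
$$\nu_n\,\mathbb E[e^{\lambda_nS+\mu_nY};(S,Y)\in\Omega]\ \to\ \mathbb E\int e^{\lambda s+\mu\Gamma}\mathbf 1_\Omega(s,\Gamma)\,ds$$
in each of the following cases:

- (i) $\Omega$ is a bounded polygon, with any part of its boundary.
- (ii) $\Omega=\{s\le t\}$ or $\{s<t\}$, with $\lambda_n=1$ and $\mu_n=0$.
- (iii) $\Omega=\{(s,y):t<s\le\tau+y\}$, with $\lambda\le0$ and $\mu_n=0$.

In particular, for fixed $t$,
$$\#\{S<t\}\sim\#\{S\le t\}\sim e^{nH(Q_n)+t}/\nu_n.\tag{7}$$

*Proof.* The vector $Z=\sqrt n(\hat P_x-Q_n)$ converges in law to a standard Gaussian vector $Z_\infty$ in the zero-sum space with norm $\|\cdot\|_Q$. Jointly, $S/\sqrt n$ converges to $S_\infty=-Z_\infty\cdot\ln Q$, which has variance $V(Q)$. Let $Z'$ be $Z_\infty$ conditioned on $S_\infty=0$. Then $\frac12\|Z'\|_Q^2$ has the law of $\Gamma$.

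Take a strictly positive, continuous, integrable $\varphi$ whose Fourier transform $\hat\varphi$ has compact support, such as $(\sin^2s+\sin^2(\sqrt2s))/s^2$. For fixed $a$ and $\xi$, Fourier inversion gives
$$\nu_n\mathbb E[\varphi(S)e^{iaS+i\xi\cdot Z}]=\frac{\nu_n}{2\pi}\int\hat\varphi(t-a)\,\mathbb Ee^{itS+i\xi\cdot Z}\,dt .$$
Moreover,
$$|\mathbb Ee^{itS+i\xi\cdot Z}|^{2/n}=\sum_{j,k}Q_n(j)Q_n(k)\cos\Big(t\ln\frac{Q_n(k)}{Q_n(j)}+\frac{\xi_j-\xi_k}{\sqrt n}\Big).$$
By regularity, the expectation is exponentially small on compact sets of $t$ that avoid $0$. For $t$ near $0$ its modulus is at most $C_\xi e^{-cnt^2}$. Substituting $t=v/\sqrt n$ and using dominated convergence, we obtain the limit
$$\hat\varphi(-a)\sqrt{\frac{V(Q)}{2\pi}}\int\mathbb Ee^{ivS_\infty+i\xi\cdot Z_\infty}\,dv=\hat\varphi(-a)\,\mathbb Ee^{i\xi\cdot Z'} .$$

By Lévy's continuity theorem and the positivity of $\varphi$, the measures $\nu_n\operatorname{Law}(S,Z)$ converge vaguely to $ds\otimes\operatorname{Law}(Z')$. Bounded $Y$ implies bounded $Z$ by Pinsker's inequality, and $Y=\frac12\|Z\|_Q^2+o(1)$ uniformly for bounded $Z$. So $\nu_n\operatorname{Law}(S,Y)$ converges vaguely to $ds\otimes\operatorname{Law}(\Gamma)$. The limit has a density, which proves (i).

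For the other cases, Lemma 5 bounds the mass that $\nu_n\operatorname{Law}(S,Y)$ gives to $[i,i+1]\times[j,j+1]$ by $Ce^{-cj}$. In case (ii), the contribution of this square is at most $Ce^{i-cj}$, which is summable over $i\le t$ and $j\ge0$. In case (iii), row $j$ meets $\Omega$ in $O(1+j)$ squares, and the integrand there is at most $Ce^{cj/2}$ for large $n$. In both cases the tails are uniformly small, so (i) applies after truncation. ∎

The weight $w_\delta$ enters through the following identity. For $\rho>0$, with oriented integrals,
$$\Psi_\rho(z):=\mathbb E\int_0^{z+\Gamma}e^{-\rho s}ds=\frac{1-e^{-\rho z}(1+\rho)^{-\kappa}}{\rho},\qquad\Psi_0(z)=z+\kappa .$$
Hence, for $\delta<\infty$ and $\rho=\rho_\delta(Q)$,
$$\Psi_\rho(z)\ \text{ has the same sign as }\ z-\ln w_\delta(Q).\tag{8}$$

**Lemma 7.** Let $x_n\in A^n$ satisfy $\hat P_{x_n}\to Q$, with $Q$ regular.

(a) Suppose $x_n\in B^*(P_n,N_n)$, where $P_n$ is generic and $\limsup\frac1n\ln N_n\le H(Q)$. Then there are $Q_n\to Q$ and $\rho_n>-1$ such that, for large $n$, $P_n=Q_n^{[\rho_n]}$ and
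$$\{S<0\}\subsetneq B^*(P_n,N_n)\subset\{S\le0\},$$
where $S$ is defined using $Q_n$. Consequently $N_n\sim e^{nH(Q_n)}/\nu_n$.

(b) $g(x_n)\sim e^{nH(\hat P_{x_n})}/\nu_n$.

*Proof.* (a) Let $\theta_n$ be the direction of $P_n$, and let $a_n$ be the minimum of $\theta_n\cdot\hat P_y$ over $y\in B^*(P_n,N_n)$. Let $(\theta,a)$ be any limit point of $(\theta_n,a_n)$. Then $a\le\theta\cdot Q$.

Suppose $R\in\Delta$ has $\theta\cdot R>a$. Along the subsequence, $B^*(P_n,N_n)$ contains whole type classes whose types tend to $R$. Counting them gives $H(R)\le H(Q)$.

Write $Q\propto e^{b\theta'}$. The gradient of $H$ at $Q$ is $-b\theta'\ne0$, so $Q$ is not a local maximum of $H$. This forces $a=\theta\cdot Q$. Then $Q$ maximizes $H$ on a halfspace with inner normal $\theta$, which forces $\theta=\theta'$. Thus $(\theta_n,a_n)\to(\theta',\theta'\cdot Q)$.

The mean of $\theta'$ under the law proportional to $e^{b\theta'}$ is strictly increasing in $b$. So there are $b_n\to b$ such that $Q_n\propto e^{b_n\theta_n}$ satisfies $\theta_n\cdot Q_n=a_n$. The laws $P_n$ and $Q_n$ have the same direction, and $S(y)=nb_n(a_n-\theta_n\cdot\hat P_y)$. The inclusions follow, and (7) gives the size.

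(b) The upper bound follows from (2) and (7), applied with $Q_n=\hat P_{x_n}$. For the lower bound, apply (a) with $P_n$ attaining $g(x_n)$ and $N_n=g(x_n)$. Then $u(x_n)\le S(x_n)\le0$, so $H(Q_n)\ge H(\hat P_{x_n})$. ∎

The next lemma controls the boundary, the uniform law and the lattice laws together.

**Lemma 8.** Let $F\subset\Delta$ be a compact set of non-regular points, all of entropy $h$. For every $a>0$ there is a relatively open set $O\supset F$ such that, for all large $n$ and all $M>0$,
$$\#\{x:g(x)\le M,\ \hat P_x\in O\}\le a\,n^\kappa M.$$

*Proof.* It suffices to count strings in $\mathcal A_1$, and then to intersect the neighbourhoods obtained for the $m$ symbols.

The set $F\cap\Delta^\circ$ is countable. In each proper open face of $\Delta$, the set $\{H=h\}$ is empty, a point, or a smooth manifold of dimension at most $m-3$. The map
$$\Pi(Q)=\big(\sqrt{Q(j)}-\sqrt{Q(2)}\big)_{j=3}^m$$
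is continuous on $\Delta$ and smooth on each open face. So $\Pi(F)$ is a compact null subset of $\mathbb R^{m-2}$. Its open $\zeta$-neighbourhood $N_\zeta$ has measure tending to $0$ with $\zeta$.

Take $O=\Pi^{-1}(N_\zeta)$. The label of $x$ is within sup-distance $1$ of $3m\sqrt n\,\Pi(\hat P_x)$. For large $n$, the unit cubes centred at the labels arising from $O$ therefore lie in $3m\sqrt n\,N_{2\zeta}$. So there are at most $(3m)^{m-2}n^\kappa\operatorname{Leb}(N_{2\zeta})$ such labels. Apply Lemma 4 and take $\zeta$ small. ∎

From now on put $J_n=(n/2\pi)^\kappa$, also when $m=2$.

**Lemma 9.** Let $\phi\ge0$ be continuous with compact support in $\Delta^\circ$, extended by zero to $\Delta$. Let $\gamma>0$ be continuous on $\Delta^\circ$, let $h_n\to h$, and let $k(y)=e^{-y}\mathbf 1\{y\le y_0\}$ with $y_0\in(0,\infty]$. Put
$$I_n(R)=J_n\int_{\Sigma_{h_n}}\phi(Q)\,\gamma(Q)^\kappa\,k\big(n\gamma(Q)D(R\|Q)\big)\,d\sigma(Q).$$
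Then $I_n(R)\le\Pr(\Gamma\le y_0)\,\phi(R)+o(1)$ uniformly in $R\in\Delta$. Equality up to $o(1)$ holds uniformly over $R$ with $|H(R)-h_n|\le n^{-2/3}$.

*Proof.* By compactness it suffices to consider $I_n(R_n)$ with $R_n\to R$. By Pinsker's inequality, the part of the integral outside any fixed neighbourhood of $R$ tends to $0$. This settles the cases $R\notin\Delta^\circ$ and $H(R)\ne h$.

Otherwise choose affine coordinates $(v,z)\in\mathbb R^{m-2}\times\mathbb R$, centred at $R$ and orthonormal for $\|\cdot\|_R$, with $z=0$ tangent to $\Sigma_h$. Near $R$ the surfaces $\Sigma_{h'}$ are graphs $z=\psi(v,h')$, where $\psi$ is smooth and $\nabla_v\psi(0,h)=0$. Let $v_n$ be the $v$-coordinate of $R_n$.

In a small enough neighbourhood, $\phi$ and $\gamma$ are arbitrarily close to their values at $R$. Up to factors arbitrarily close to $1$, we also have $d\sigma=dv$ and
$$2D(R_n\|Q)=|v-v_n|^2+|\psi(v,h_n)-\psi(v_n,H(R_n))|^2 .$$
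The function $k$ is nonincreasing, and for constant $\gamma$,
$$J_n\gamma^\kappa\int_{\mathbb R^{m-2}} k(n\gamma|v|^2/2)\,dv=\Pr(\Gamma\le y_0).$$
Dropping the second square gives the upper bound. If $|H(R_n)-h_n|\le n^{-2/3}$, that square is at most $\zeta|v-v_n|^2+o(1/n)$, with $\zeta$ arbitrarily small. This gives the lower bound. ∎

## 5. A lower bound for sets that serve many sources

Let $\epsilon_n$ and $\delta<\infty$ be as in Theorem 3.

**Proposition 10.** Let $M_n$ be integers with $\frac1n\ln M_n\to h\in(0,\ln m)$. Suppose that $P^n(B_n)\ge1-\epsilon_n$ for every $P$ with $M_n^*(P,\epsilon_n)\le M_n$. Then
$$\liminf\frac{|B_n|}{J_nM_n}\ge W_\delta(h).$$

*Proof for $m\ge3$.* Define $h_n$ by $e^{nh_n}=M_n\sqrt{2\pi n}$, and fix $\eta\in(0,1)$. Fix a regular $Q=Q(\theta,h)$, let $Q_n=Q(\theta,h_n)$, and define $S,Y,u$ using $Q_n$. Put
$$\rho=\rho_\delta(Q),\qquad t=\tfrac12\ln V(Q)-\eta,\qquad\tau=t+\ln w_\delta(Q)-\eta .$$
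By (7), $\#\{S\le t\}\sim e^{-\eta}M_n$.

*Step 1: choosing a source.* Let $p_n(\rho')$ be the probability of $\{S>t\}$ under the source $Q_n^{[\rho']}$. For fixed $\rho'$ and large $n$, (5) gives the following.

- If $\rho'>\rho$, then $p_n(\rho')\le e^{-n\Lambda_{Q_n}(\rho')-\rho't}<\epsilon_n$.
- If $0<\rho'<\rho$, then Lemma 6(i) gives $p_n(\rho')\ge cn^{-1/2}e^{-n\Lambda_{Q_n}(\rho')}>\epsilon_n$.
- If $-1<\rho'<0$, then $1-p_n(\rho')\le e^{-n\Lambda_{Q_n}(\rho')-\rho't}\to0$, so $p_n(\rho')>\epsilon_n$.

By continuity there are $\rho_n\to\rho$ with $p_n(\rho_n)=\epsilon_n$. Put $P_n=Q_n^{[\rho_n]}$. For large $n$ we have $M_n^*(P_n,\epsilon_n)\le M_n$, and hence $P_n^n(B_n)\ge P_n^n(S\le t)$.

*Step 2: comparison with an entropy threshold.* Let $E=\{u\le\tau\}=\{S\le\tau+Y\}$. By (5), Lemma 6(i),(iii) and (8),
$$\nu_ne^{n\Lambda_{Q_n}(\rho_n)}\big[P_n^n(E)-P_n^n(S\le t)\big]\to e^{-\rho t}\,\Psi_\rho(\tau-t)<0 .$$
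So $P_n^n(B_n)\ge P_n^n(E)$ for large $n$.

Put $\beta_n=1+\rho_n$. Every term of the sum
$$\sum_x(\mathbf 1_{B_n}-\mathbf 1_E)\,e^{-\beta_nY}\big(e^{-\beta_n\tau}-e^{-\beta_nu}\big)$$
is nonnegative, and $P_n^n(x)$ is proportional to $e^{-\beta_n(Y+u)}$. Therefore
$$\sum_{x\in B_n}e^{-\beta_nY}\ \ge\ \sum_{x\in E}e^{-\beta_nY}=e^{nh_n}\,\mathbb E[e^{S-\beta_nY};S\le\tau+Y].$$
Apply Lemma 6(i) on an increasing sequence of polygons. The right side is at least
$$(1-o(1))\frac{e^{nh_n}}{\nu_n}\,e^\tau\,\mathbb Ee^{-\rho\Gamma}=(1-o(1))\,M_n\,e^{-2\eta}\,w_\delta(Q)(1+\rho)^{-\kappa}.$$

*Step 3: averaging over directions.* Let $\gamma=(1-\eta)(1+\rho_\delta)$. Since $\gamma(Q_n)\le\beta_n$ for large $n$,
$$\liminf\frac{\gamma(Q_n)^\kappa}{M_n}\sum_{x\in B_n}e^{-n\gamma(Q_n)D(\hat P_x\|Q_n)}\ge(1-\eta)^\kappa e^{-2\eta}w_\delta(Q).$$
This holds for all but countably many $Q\in\Sigma_h$.

Use Lemma 9 with this $\gamma$, with $y_0=\infty$, and with $0\le\phi\le1$. It gives $(1+o(1))|B_n|\ge\sum_{x\in B_n}I_n(\hat P_x)$. Fatou's lemma in $\theta$ now yields
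$$\liminf\frac{|B_n|}{J_nM_n}\ge(1-\eta)^\kappa e^{-2\eta}\int_{\Sigma_h}\phi\,w_\delta\,d\sigma .$$
Let $\phi\uparrow1$ on $\Delta^\circ$ and $\eta\downarrow0$.

*Proof for $m=2$.* Here $J_n=1$ and $W_\delta(h)=2$. Let $B^*$ consist of the first $M_n$ strings in order of increasing number of 2s. For some fixed $q<1/2$ and all large $n$, each of them has at most $qn$ 2s.

By continuity, choose $P_n$ with $0<P_n(2)<1/2$ and $P_n^n(B^*)=1-\epsilon_n$. Since $\limsup\epsilon_n<1$, Chebyshev's inequality gives $\limsup P_n(2)\le q$.

Let $\pi_n$ be the least probability of a string in $B^*$. Strings outside $B^*$ have probability at most $\pi_n$. Those with at least $n/2$ 2s have probability $o(\pi_n)$, uniformly. Let $B^-$ be the part of $B_n$ with fewer than $n/2$ 2s. Then
$$0\le P_n^n(B_n)-P_n^n(B^*)\le\pi_n\big(|B^-|-M_n+o(|B_n|)\big).$$
Exchange the two symbols and add the two resulting inequalities. This gives $(1+o(1))|B_n|\ge2M_n$. ∎

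The set $B_n=\{g\le M_n\}$ satisfies the hypothesis of the proposition. So (3) shows that $W_0$ is bounded, and hence so is $W_\delta\le e^\kappa W_0$ for every $\delta\in[0,\infty]$.

## 6. A matching construction

We now also allow $\delta=\infty$, in which case we set $\epsilon_n=0$.

**Proposition 11.** For every $\eta>0$ there are sets $B_n(1)\subset B_n(2)\subset\cdots$, with $B_n(M)=A^n$ for $M\ge m^n$, that have the following properties.

(a) For all $P\in\Delta$ and $\epsilon\in[\epsilon_n,1)$, we have $P^n\big(B_n(M_n^*(P,\epsilon))\big)\ge1-\epsilon$.

(b) If $\frac1n\ln M_n\to h\in(0,\ln m)$, then $\limsup|B_n(M_n)|/(J_nM_n)\le e^\eta W_\delta(h)$.

(c) $\limsup_n\max_M|B_n(M)|/(J_nM)\le e^\eta\sup_hW_\delta(h)$.

*Proof.* For $m=2$ there are only two generic orders, so $B_n(M)=\{g\le M\}$ has at most $2M$ elements and has all three properties.

Assume $m\ge3$. We prove (b) also for $h\in\{0,\ln m\}$, where $W_\delta(h)=0$. Then (c) follows by passing to subsequences. The range $M\ge m^n$ is trivial, so we take $M<m^n$ throughout.

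*Step 1: the construction.* Let $\omega=e^\eta w_\delta$ on $\Delta^\circ$, and $\omega=e^\eta$ elsewhere. Put
$$\mathcal C_n(M)=\{x:g(x)\le M\omega(\hat P_x)\},\qquad\varepsilon^*(P,M)=1-\max_{|B|\le M}P^n(B).$$
Call a pair $(P,N)$ *failing* if $P$ is generic, $\varepsilon^*(P,N-1)>\epsilon_n$, and $P^n(\mathcal C_n(N))<P^n(B^*(P,N))$. Let $B_n(M)$ be the union of $\mathcal C_n(M)$ and all sets $B^*(P,N)$ with $(P,N)$ failing and $N\le M$. These sets increase with $M$.

For generic $P$, the construction gives
$$\varepsilon^*(P,M-1)>\epsilon_n\quad\Longrightarrow\quad P^n(B_n(M))\ge1-\varepsilon^*(P,M).$$
The hypothesis is an open condition on $P$, and the conclusion is a closed one. So the implication holds for all $P\in\Delta$. Taking $M=M_n^*(P,\epsilon)$ proves (a).

*Step 2: the added strings are negligible.* Let $F$ be the compact set of limit points of types of strings in $B_n(M_n)\setminus\mathcal C_n(M_n)$, as $n\to\infty$. Such strings satisfy $e^{-\kappa}M_n\le g\le M_n$. By (2), $H=h$ on $F$.

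We claim that no point of $F$ is regular. Suppose $Q\in F$ is regular. Along a subsequence there are failing pairs $(P_n,N_n)$ with $N_n\le M_n$, and strings $x_n\in B^*:=B^*(P_n,N_n)$ with $\hat P_{x_n}\to Q$. Take $Q_n$ and $\rho_n$ from Lemma 7(a), and define $S,Y,u$ using $Q_n$. Write $\mathcal C=\mathcal C_n(N_n)$ and $\tau=\ln w_\delta(Q)+\eta/2$.

On $\{Y\le\sqrt n\}$ the types tend uniformly to $Q$. Lemma 7(b) holds for every sequence of such strings, so uniformly on this set,
$$g=N_ne^{u+o(1)},\qquad\omega(\hat P_x)=e^{\tau+\eta/2+o(1)}.$$
A string of $B^*$ with $Y>\sqrt n$ has $u<-\sqrt n$. By (2) it has $g=o(N_n)$, so it lies in $\mathcal C$. Hence, for every fixed $y_0\ge|\tau|$ and all large $n$,
$$B^*\setminus\mathcal C\subset\{\tau+Y<S\le0\},\qquad\mathcal C\setminus B^*\supset\{0<S\le\tau+Y,\ Y\le y_0\}.\tag{9}$$

If $\delta=\infty$, then $\tau>0$ and $B^*\subset\mathcal C$. This contradicts failure.

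Suppose $\delta<\infty$, and put $\rho=\rho_\delta(Q)$. Since $\#\{S<0\}\le N_n-1$, failure gives $P_n^n(S\ge0)>\epsilon_n$. When $\rho_n\ge0$, (5) bounds this probability by $e^{-n\Lambda_{Q_n}(\rho_n)}$. So $\limsup\rho_n\le\rho$, and $\bar\rho_n:=\max(\rho_n,\rho)\to\rho$.

Replacing $\rho_n$ by $\bar\rho_n$ does not increase $e^{-\rho_nS}$ where $S>0$, and does not decrease it where $S\le0$. So (5), (9) and Lemma 6(i) give
$$\liminf\ \nu_ne^{n\Lambda_{Q_n}(\rho_n)}\big[P_n^n(\mathcal C)-P_n^n(B^*)\big]\ \ge\ \mathbb E\Big[\int_0^{\tau+\Gamma}e^{-\rho s}ds;\ \Gamma\le y_0\Big].$$
As $y_0\to\infty$ the right side tends to $\Psi_\rho(\tau)$, which is positive by (8). This again contradicts failure, and proves the claim.

Every neighbourhood of $F$ eventually contains all types occurring in $B_n(M_n)\setminus\mathcal C_n(M_n)$. Lemma 8 therefore gives
$$|B_n(M_n)\setminus\mathcal C_n(M_n)|=o(J_nM_n).$$

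*Step 3: the size of $\mathcal C_n(M_n)$.* Define $h_n$ by $e^{nh_n}=M_n\sqrt{2\pi n}$. Fix $a>0$, and let $\mathcal C'_n$ be the part of $\mathcal C_n(M_n)$ where $g>aM_n$. By (3), this omits at most $CaJ_nM_n$ strings. By (2), $H(\hat P_x)=h_n+O(n^{-1}\ln n)$ on $\mathcal C'_n$.

Apply Lemma 8 to the compact set $\{H=h\}\setminus\Delta^\circ$, obtaining $O$. Choose a continuous $\phi$ with $0\le\phi\le1$, compactly supported in $\Delta^\circ$, and equal to $1$ near the compact set $\{H=h\}\setminus O$. For large $n$, every type occurring in $\mathcal C'_n$ lies in $O\cup\{\phi=1\}$. So
$$|\mathcal C_n(M_n)|\le CaJ_nM_n+\sum_{x\in\mathcal C'_n}\phi(\hat P_x),\tag{10}$$
with $C$ independent of $a$. If $h\in\{0,\ln m\}$ we may take $\phi=0$, and letting $a\downarrow0$ finishes the proof.

Otherwise use Lemma 9 with $\gamma=1$ and $y_0=1$. Since $|\mathcal C'_n|=O(J_nM_n)$ by (3),
$$\Pr(\Gamma\le1)\sum_{x\in\mathcal C'_n}\phi(\hat P_x)=J_n\int_{\Sigma_{h_n}}\phi\,s_n\,d\sigma+o(J_nM_n).\tag{11}$$
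Here, with $Y$ and $u$ defined using $Q\in\Sigma_{h_n}$,
$$s_n(Q)=\sum_{x\in\mathcal C'_n:\,Y\le1}e^{-Y}=e^{nh_n}\,\mathbb E_Q[e^u;\ X^n\in\mathcal C'_n,\ Y\le1].$$

The Hellinger bound $\sum_j(\sqrt{k_j}-\sqrt{nQ(j)})^2\le Y$ shows that the strings with $Y\le1$ have a bounded number of labels, for each choice of most frequent symbol. So $s_n\le CM_n$ by Lemma 4.

Now fix a regular $Q=Q(\theta,h)$ and put $Q_n=Q(\theta,h_n)$. Define $Y,u$ using $Q_n$. On $\{Y\le1\}$, Lemma 7(b) gives $g=M_nV(Q)^{-1/2}e^{u+o(1)}$ uniformly. So on the event defining $s_n(Q_n)$, the variable $u$ is bounded below and is at most $\ln(\omega(Q)\sqrt{V(Q)})+o(1)$. Lemma 6(i) then gives
$$\limsup s_n(Q_n)/M_n\le\omega(Q)\Pr(\Gamma\le1).$$

Apply the reverse Fatou lemma in $\theta$ to (11), and substitute into (10):
$$\limsup\frac{|\mathcal C_n(M_n)|}{J_nM_n}\le Ca+e^\eta W_\delta(h).$$
Let $a\downarrow0$. Together with Step 2, this proves (b). ∎

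## 7. Proof of Theorem 3

For $h\in(0,\ln m)$ put $k_n(h)=\lfloor nh/\ln2\rfloor$. Recall that $L_n^*\le k$ exactly when $M_n^*\le2^{k+1}-1$.

**Lower bounds.** First let $\delta<\infty$, and let $f_n$ be codes with price at most $r_n$. For each $k\ge0$, the set $\{\ell_{f_n}\le k+r_n\}$ has probability at least $1-\epsilon_n$ whenever $M_n^*(P,\epsilon_n)\le2^{k+1}-1$. Let $N_n(k)$ be its size. Proposition 10 gives, with $k=k_n(h)$,
$$\liminf\frac{N_n(k)}{2^{k+1}J_n}\ge W_\delta(h).\tag{12}$$

Injectivity gives $N_n(k)\le2^{k+r_n+1}$. Hence $\liminf2^{r_n}/J_n\ge\sup_hW_\delta(h)$.

For prefix codes, Kraft's inequality gives
$$\sum_{k\ge0}2^{-k-1}N_n(k)\le2^{r_n}\sum_x2^{-\ell_{f_n}(x)}\le2^{r_n}.$$
Write the sum as $n/\ln2$ times the integral of a step function of $h$. Then (12) and Fatou's lemma give
$$\liminf\frac{2^{r_n}\ln2}{nJ_n}\ge\int_0^{\ln m}W_\delta(h)\,dh .$$

For $\mathcal E_n=[0,1)$, these bounds hold for every finite $\delta$. As $\delta\uparrow\infty$ we have $w_\delta\uparrow1$, so monotone convergence gives them for $\delta=\infty$.

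**Upper bounds.** Take the sets of Proposition 11, and let $k(x)$ be the least $k\ge0$ with $x\in B_n(2^{k+1}-1)$. By part (a), any code with $\ell_f(x)\le k(x)+r$ for all $x$ has price at most $r$ on $[\epsilon_n,1)$.

For one-to-one codes take
$$r=\Big\lceil\log\max_M\frac{|B_n(M)|}M\Big\rceil\ge0.$$
Then $|B_n(2^{k+1}-1)|\le2^{k+r+1}-1$ for all $k$. Listing the strings by increasing $k(x)$ therefore gives such a code. By part (c),
$$r\le\big\lceil\log\big(e^\eta J_n\sup_hW_\delta(h)\big)+o(1)\big\rceil.$$

For prefix codes take $r=\lceil\log\sum_x2^{-k(x)}\rceil$. The lengths $k(x)+r$ then satisfy Kraft's inequality. We have
$$\sum_x2^{-k(x)}=\sum_{k\ge0}2^{-k-1}|B_n(2^{k+1}-1)| .$$
The terms with $k\ge\lfloor n\log m\rfloor$ contribute at most $2$. For the remaining terms, parts (b) and (c) and the reverse Fatou lemma give
$$\limsup\frac{\ln2}{nJ_n}\sum_x2^{-k(x)}\le e^\eta\int_0^{\ln m}W_\delta(h)\,dh .$$

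Since $\eta>0$ is arbitrary and the prices are integers, both formulas follow. ∎
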